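\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\calo{\mathcal O}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Extremal properties of the Klein configuration\\ of $60$ points in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokora, Szemberg and Szpond proved that a general point of $\P^3$ is the vertex of an irreducible sextic cone through the $60$ points of the Klein configuration, and that these points form a half grid. We place both facts at the boundary of two general theorems.

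The first is a lifting theorem. If the general projection of an arbitrary finite set $Z\subset\P^3$ lies on an irreducible curve of degree $d\geq3$, then either $Z$ lies on a curve of degree $d$ or $|Z|\leq 2d(d-1)$. Exactly five sets attain the bound: $D_4$, $F_4$, the Penrose configuration, $H_4$ and the Klein configuration. The second concerns half grids with $a$ points on each of $b$ lines which are not grids. We prove the sharp bound $b\leq 2\lfloor a/2\rfloor+2$ for all $a\neq 6,12$, and we determine all such half grids with $b$ larger than an absolute constant.
\end{abstract}

\section{Introduction}

The root lines of a finite reflection group of rank $4$ form a finite subset of $\P^3$, and several of these sets behave remarkably under projections. For the Klein configuration $Z_{60}$, which belongs to the group $G_{31}$ of \cite{ST}, this was discovered by Pokora, Szemberg and Szpond. By \cite[Theorem 4.3]{PSS}, a general point is the vertex of an irreducible sextic cone through $Z_{60}$, and this cone is unexpected in the sense of \cite{HMNT}. By \cite[Theorem 5.5]{PSS}, the general projection of $Z_{60}$ is the complete intersection of a sextic with the images of ten skew lines. One says that $Z_{60}$ is \emph{$(6,10)$-geproci} and that it is a \emph{half grid}.

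Many more examples are known today. The root systems $D_4$ and $F_4$ are geproci \cite{CM}, and so are $H_4$ \cite{WZ} and the Penrose configuration. The \emph{standard construction} of \cite{POL1} gives infinitely many half grids, and \cite{POL2} describes half grids by a group attached to their lines. We refer to \cite{Sur} for a recent survey. In this note we ask how far the two properties of $Z_{60}$ can be pushed.

Our main result concerns cones. Any number of points on a space curve of degree $d$ lie on a cone of degree $d$ with a general vertex. Theorem \ref{thm:lifting} says that, in all other cases, an irreducible such cone of degree $d\geq3$ contains at most
$$2d(d-1)$$
points of the set. No further assumption on the set is made. This is a counterpart, for projections, of Laudal's lifting lemma for plane sections \cite{Lau}. For $d=6$ the bound is $60$, so the result of \cite{PSS} is optimal. Moreover, equality forces the set to be $(d,2d-2)$-geproci. Thus the geproci property of $Z_{60}$ is a consequence of its unexpected cone. In Theorem \ref{thm:extremal} we find all cases of equality in all degrees. There are five, and for $d=6$ they are $Z_{60}$ and $H_4$.

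Theorem \ref{thm:halfgrids} addresses \cite[Problem 5.10]{PSS}, which asks what other half grids exist. Half grids with four points on each line and two transversals were treated in \cite{Two}. It was shown in \cite{POL3} that skew lines with a nontrivial finite group $G$ number at most $(|G|-2)(|G|-1)^2+2$, which is $201900$ for $A_5$; the cases $A_4$ and $S_4$ were classified there. We obtain the sharp bound for every cyclic group and the bound $21$ for $A_5$. We deduce that $Z_{60}$ is the only half grid of its type which is not a grid. We also show that every half grid on sufficiently many lines is a grid or is supported on lines of the standard construction.

We do not determine the largest number of points for $d\geq 7$, nor do we classify all geproci sets; see Remark \ref{rem:gap}. We work over $\C$.

\section{Line complexes -- a classical outline}\label{sec:complexes}

Let $Q\subset\P^5$ be the Klein quadric of lines in $\P^3$. Its coordinate ring is factorial. A \emph{complex} of degree $d$ is a divisor $Y=V(F)\subset Q$, where $F$ is a form of degree $d$ in the Pl\"ucker coordinates $p_{ij}$.

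The lines through a point $P$ form a plane $\alpha_P\subset Q$, and the lines in a plane $H$ form a plane $\beta_H\subset Q$. Two planes of the same family meet transversally in one point. The planes $\alpha_P$ and $\beta_H$ meet in a line if $P\in H$ and are disjoint otherwise. We regard $\alpha_P$ as the target of the projection from $P$, so the image of $z$ is $\alpha_z\cap\alpha_P$.

The \emph{order} and the \emph{class} of a surface in $Q$ are its intersection numbers with $\alpha_P$ and $\beta_H$. They are $(1,0)$ for $\alpha_z$, $(0,1)$ for $\beta_H$, and $(ab,ab)$ for a proper intersection of complexes of degrees $a$ and $b$. An irreducible surface of order $0$ is some $\beta_H$, since planes are the only surfaces in $\P^3$ with a two-dimensional family of lines.

Writing $F_{ij}=\partial F/\partial p_{ij}$, we put
$$S(F)=F_{01}F_{23}-F_{02}F_{13}+F_{03}F_{12}.$$
This form of degree $2d-2$ cuts out on $Y$ what Pl\"ucker and Klein called the singular lines.

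\begin{lemma}\label{lem:S}
The form $S(F)$ vanishes on every plane contained in $Y$. At a singular point of $Y$ it vanishes together with its differential.
\end{lemma}
\begin{proof}
An affine chart of $Q$ is the space of $2\times2$ matrices $(m_{ij})$. If $f$ is the equation of $Y$ in this chart, then the Euler formula gives $S(F)\equiv\pm\det(\partial f/\partial m_{ij})$ modulo $f$. This proves the second claim. The tangent space of a plane of $Q$ is a maximal isotropic subspace for the determinant. A covector which annihilates it is isotropic, and this proves the first claim.
\end{proof}

We use the following theorem, which goes back to Cayley; see \cite[Chapter 4, Section 3]{GKZ}.

\begin{theorem}[Cayley]\label{thm:cayley}
Let $F$ be irreducible and assume that it divides $S(F)$. Then there is an irreducible curve or surface $\Sigma\subset\P^3$, with conormal variety $\Lambda$, such that
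$$Y=\{\ell\,:\, x\in\ell\subset H \text{ for some } (x,H)\in\Lambda\}.$$
For a general $\ell\in Y$ the pair $(x,H)$ is unique. If $\Sigma$ is a curve, then it has degree $d$ and $Y$ consists of the lines meeting it.
\end{theorem}

\begin{lemma}\label{lem:tangent}
If $\Sigma$ in Theorem \ref{thm:cayley} is a surface, then $\alpha_z\subset Y$ for at most $d^2$ points $z$.
\end{lemma}
\begin{proof}
For a general $P$, let $\Gamma_P\subset\Sigma$ be the image of $\Lambda_P=\{(x,H)\in\Lambda: P\in H\}$. This curve projects from $P\notin\Sigma$ birationally onto $Y\cap\alpha_P$, so it has degree $d$. Only finitely many fibres of $\Lambda\to\Sigma$ are infinite. Hence $\Gamma_P$ and $\Gamma_{P'}$ have no common component for general $P,P'$, and they meet in at most $d^2$ points.

Let $\alpha_z\subset Y$. If the fibre of $\Lambda$ over $z$ were finite, a general line through $z$ would be tangent to $\Sigma$ at a point $x\neq z$. These points would be dense in $\Sigma$, so $\Sigma$ would be a cone with vertex $z$. But then the lines $zx$ would form only a one-dimensional family. So the fibre contains a curve. This curve meets $\Lambda_P$, and therefore $z\in\Gamma_P\cap\Gamma_{P'}$.
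\end{proof}

\section{Irreducible cones with a general vertex}\label{sec:lifting}

Throughout this section $Z\subset\P^3$ is a finite set whose general projection lies on an irreducible curve of degree $d\geq2$, except in Corollary \ref{cor:reducible}.

\begin{lemma}[The cones form a complex]\label{lem:complex}
Let $|Z|\geq d(d+1)$. Then either $Z$ is $(d,d+1)$-geproci, or an irreducible complex of degree $d$ contains $\alpha_z$ for all $z\in Z$.
\end{lemma}
\begin{proof}
By B\'ezout's theorem, a general point $P$ is the vertex of only one cone of degree $d$ through $Z$. We write its equation as a bihomogeneous polynomial $\Phi(P,x)$ of bidegree $(k,d)$ with no factor depending on $P$ alone. Then $\Phi$ is irreducible. Put
$$D=\sum x_i\frac{\partial}{\partial P_i},\qquad D'=\sum P_i\frac{\partial}{\partial x_i}.$$
Being a cone with vertex $P$ means that $D'\Phi=0$, and it follows that $D'D\Phi=(k-d)\Phi$. For a linear form $\lambda\neq0$, the polynomial
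$$\Theta=\lambda(P)\,D\Phi-(k-d)\,\lambda(x)\,\Phi$$
thus satisfies $D'\Theta=0$. For $z\in Z$ we have $\Phi(P,z)=0$ identically in $P$, so $\Theta(P,z)=0$ as well. Hence $\Theta$ is zero or defines a cone of degree $d+1$ through $Z$ with vertex $P$.

If $\Phi$ does not divide $\Theta$, then $Z$ is $(d,d+1)$-geproci by B\'ezout's theorem. Otherwise $\Phi$ divides $D\Phi$, which has smaller degree in $P$, so $D\Phi=0$. Then $\Phi$ is invariant under the action of $\mathrm{SL}_2$ on the pair $(P,x)$. By the first fundamental theorem of invariant theory, $\Phi=F(P\wedge x)$ for a form $F$ of degree $d$. The required complex is $V(F)$.
\end{proof}

This also accounts for the symmetry in $P$ and $x$ of the sextic computed in \cite{PSS}.

\begin{theorem}[Lifting theorem]\label{thm:lifting}
If $Z$ is not contained in an irreducible curve of degree $d$, then
$$|Z|\leq 2d(d-1)\quad\text{for } d\geq3,\qquad\qquad |Z|\leq 6\quad\text{for } d=2.$$
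If moreover $d\geq3$ and $|Z|=2d(d-1)$, then $Z$ is $(d,2d-2)$-geproci.
\end{theorem}
\begin{proof}
The stated bound is $\max\{d(d+1),2d(d-1)\}$, and for $d=3$ the types $(d,d+1)$ and $(d,2d-2)$ agree. By Lemma \ref{lem:complex} we may therefore assume that $|Z|\geq d(d+1)$ and that an irreducible complex $Y=V(F)$ of degree $d$ contains all $\alpha_z$, $z\in Z$.

Suppose that $F$ divides $S(F)$. Since $|Z|>d^2$, the variety $\Sigma$ of Theorem \ref{thm:cayley} is a curve by Lemma \ref{lem:tangent}. Every line through a point of $Z$ meets $\Sigma$, so $Z\subset\Sigma$, contrary to the assumption.

Thus $X=V(F,S(F))$ is a surface of order $2d(d-1)$. By Lemma \ref{lem:S} it contains the planes $\alpha_z$, each of order $1$. This gives the bound. In case of equality, these planes have multiplicity one in $X$ and all other components of $X$ are planes $\beta_H$. For a general $P$, the complete intersection $X\cap\alpha_P$ is then the projection of $Z$.
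\end{proof}

For reducible curves we obtain the following statement.

\begin{corollary}\label{cor:reducible}
Suppose that the general projection of a finite set $Z$ lies on a curve of degree $d$. Then for some $0\leq r\leq d$, all but at most $\max\{r(r+1),2r(r-1)\}$ points of $Z$ lie on a curve of degree at most $d-r$ in $\P^3$.
\end{corollary}
\begin{proof}
Distribute the points among the components of the plane curve. There are finitely many distributions, so one of them occurs for a general centre. A part assigned to a line is collinear, and Theorem \ref{thm:lifting} applies to the other parts. Finally, the stated function of $r$ is superadditive.
\end{proof}

\begin{definition}
Let $d\geq3$. A set of $2d(d-1)$ points is \emph{extremal of degree $d$} if its general projection lies on an irreducible curve of degree $d$ but the set itself does not.
\end{definition}

\section{Complete intersections consisting of planes}\label{sec:planes}

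The set $Z_{60}$ is one half of Klein's $(60_{15})$ configuration of points and planes. We show that such a configuration is present whenever two complexes meet as in the proof of Theorem \ref{thm:lifting}.

We recall two facts about curves. If a Gorenstein curve $C$ is split into two unions $C_1$, $C_2$ of primary components, then by liaison the ideal of $C_1\cap C_2$ in $C_1$ is $\omega_{C_1}\otimes\omega_C^{-1}$. Hence
\begin{equation}\label{eq:adj}
\length(C_1\cap C_2)=\deg(\omega_C|_{C_1})+2\chi(\calo_{C_1}).
\end{equation}
Next, a line bundle $\mathcal L$ on an effective divisor in a smooth surface has $H^1(\mathcal L)=0$ if $\deg(\mathcal L|_\Delta)+2\chi(\calo_\Delta)>0$ for all nonzero subdivisors $\Delta$; see \cite[Section 2]{CFHR}.

\begin{proposition}[Point-plane incidences]\label{prop:planes}
Let $X=V(F,G)\subset Q$ be a proper intersection of complexes of degrees $a,b\geq2$. Assume that its components are planes $\alpha_z$, $z\in Z$, of multiplicity one and planes $\beta_H$, $H\in Z^*$, and that $Z$ is not coplanar. Put $n=a+b-1$. Then:
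\begin{itemize}
\item[(i)] $X$ is reduced and $|Z|=|Z^*|=ab$;
\item[(ii)] each plane of $Z^*$ contains $n$ points of $Z$, and each point of $Z$ lies on $n$ planes of $Z^*$;
\item[(iii)] for $k\geq2$, a line contains exactly $k$ points of $Z$ if and only if it lies on exactly $k$ planes of $Z^*$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mu_H$ be the multiplicity of $\beta_H$ in $X$. The order and the class give $|Z|=\sum\mu_H=ab$. By Hartshorne's theorem \cite{Har}, $X$ is locally connected in codimension one, so some $\beta_H$ passes through each point $\alpha_z\cap\alpha_{z'}$. Thus any two points of $Z$ lie on a plane of $Z^*$. As $Z$ is not coplanar, each point of $Z$ lies on at least two such planes.

\smallskip
\emph{Step 1: a sum which vanishes.} Let $Q'$ be a general hyperplane section of $Q$. The curve $C=X\cap Q'$ has $\omega_C=\calo_C(n-2)$. It consists of disjoint reduced lines $A_z$ and of disjoint curves $B_H$ of degree $\mu_H$ supported on lines. Put $o_H(z)=\length(A_z\cap B_H)$, which is positive exactly when $z\in H$. By \eqref{eq:adj} we have $\sum_H o_H(z)=n$. Therefore $o_H(z)\leq n-1$ and
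\begin{equation}\label{eq:sum}
\sum_{H} T_H=0,\qquad\text{where}\quad T_H=\sum_z o_H(z)-n\mu_H .
\end{equation}
We shall prove that $T_H\geq0$ and examine the case of equality. From now on $H$ is fixed.

\smallskip
\emph{Step 2: a blow-up.} The line $\beta_H\cap Q'$ is the pencil of lines in $H$ through a general point $x_0\in H$. Blow it up in $Q'$. Let $E$ be the exceptional divisor and $h$ the hyperplane class. The system $|h-E|$ defines the morphism $\rho:\ell\mapsto\ell\cap H$. It identifies $E=\{(x,\ell): x,x_0\in\ell\subset H\}$ with the blow-up of $H$ at $x_0$. On $E$, let $\xi$ be the pull-back of a line and let $\eta=h|_E$ be the class of a fibre. Then
$$\xi^2=\xi\eta=1,\qquad\eta^2=0,\qquad E|_E=\eta-\xi,\qquad K_E=-2\xi-\eta.$$

Let $p,q\geq1$ be the multiplicities of $F,G$ along $\beta_H$, and put $w=\min\{p,q\}$. The strict transforms $\tilde F,\tilde G$ cut on $E$ divisors of classes $p\xi+(a-p)\eta$ and $q\xi+(b-q)\eta$. These are restrictions of fixed divisors on the flag variety of $H$. Since $x_0$ is general, they do not contain the $(-1)$-curve $\{x=x_0\}$. So every common subdivisor $\Delta\sim u\xi+v\eta$ satisfies
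$$0\leq u\leq w,\qquad 0\leq v\leq\min\{a-p,b-q\}.$$

The curve $\tilde F\cap\tilde G$ has canonical class $\Omega=(n-2)h-(p+q-1)E$. For $\Delta\neq0$ as above and $j\geq0$, adjunction on $E$ gives
\begin{equation}\label{eq:pos}
\Delta\cdot(\Omega-jE)+2\chi(\calo_\Delta)=u(n+1-u-v)+v(p+q+1+j-u)>0 .
\end{equation}

Write $\tilde F\cap\tilde G=B\cup R$, where $B$ is the union of the primary components supported in $E$. Then $R$ consists of the strict transforms $\tilde A_z$ and of the curves $B_{H'}$, $H'\neq H$. Filter $\calo_B$ by the powers of the ideal of $E$. The $j$-th quotient, $j\geq0$, maps onto $\calo_{\Delta_j}(-jE)$ with a kernel of finite length. Here $\Delta_j\sim u_j\xi+v_j\eta$ is a common subdivisor, $\Delta_0$ is the greatest one, and $\sum\Delta_j$ is the cycle of $B$. Let $n_H=|Z\cap H|$. Intersecting $\tilde F\cdot\tilde G$ with $h$ and with $E$, we get
\begin{equation}\label{eq:numbers}
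\mu_H=pq+\sum u_j,\qquad n_H=pb+qa-pq+\sum v_j .
\end{equation}
For $z\in Z\cap H$, formula \eqref{eq:adj} applied to $\tilde A_z$ shows that
\begin{equation}\label{eq:length}
\length(\tilde A_z\cap B)=o_H(z)-(p+q-1)\leq r,\qquad\text{where}\quad r=a+b-p-q-1 .
\end{equation}
In particular $r\geq0$.

\smallskip
\emph{Step 3: $\Delta_j=0$ for $j\geq r$.} Let $s$ be the equation of $E$. The curves $\tilde A_z$ meet $B$ only at points of $E$, so $s^r$ vanishes on $B\cap R$ by \eqref{eq:length}. Hence $s^r|_B$ is a section of $\omega_B(rE-\Omega)$. The space of these sections is dual to $H^1(\calo_B(\Omega-rE))$. This group vanishes, because $H^1(\calo_{\Delta_j}(\Omega-(r+j)E))=0$ for all $j$ by \eqref{eq:pos}. So $s^r|_B=0$, as claimed.

\smallskip
\emph{Step 4: the inequality.} By \eqref{eq:adj} applied to $B$, and by \eqref{eq:pos},
$$\sum_z\length(\tilde A_z\cap B)=\Omega\cdot B+2\chi(\calo_B)\geq\sum_j\big(u_j(n+1-u_j-v_j)+v_j(p+q+1-u_j)\big).$$
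Together with \eqref{eq:numbers} and \eqref{eq:length} this yields
\begin{equation}\label{eq:T}
T_H\geq q(q-1)(a-p)+p(p-1)(b-q)-\sum_j u_j(u_j-1)+2\sum_j v_j(p+q-u_j).
\end{equation}
The first two terms add up to at least $w(w-1)(r+1)$. By Step 3 we have $\sum u_j(u_j-1)\leq w(w-1)r$. Thus $T_H\geq w(w-1)+2\sum v_j\geq0$.

By \eqref{eq:sum} every $T_H$ vanishes. So $w=1$ and all $v_j=0$. Now \eqref{eq:T} gives $p=q=1$, since $a,b\geq2$, and \eqref{eq:numbers} gives $n_H=n$.

Suppose that $\Delta_0\neq0$. Then $\Delta_0\sim\xi$, and the divisors $\tilde F|_E-\Delta_0$ and $\tilde G|_E-\Delta_0$ are sums of fibres with no fibre in common. So $\tilde F\cap\tilde G\cap E=\Delta_0$ as sets. As $\rho$ contracts $\tilde A_z$ to $z$ for $z\in H$, the $n$ points of $Z\cap H$ lie on the line $\rho(\Delta_0)$. But the general projection of $Z$ is a complete intersection of type $(a,b)$, so it has at most $\max\{a,b\}<n$ collinear points. Hence $\Delta_0=0$ and $\mu_H=1$. The Cohen--Macaulay surface $X$ is therefore reduced, and (i) and (ii) follow.

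\smallskip
\emph{Step 5: lines.} Let $\ell$ contain $k$ points of $Z$ and lie on $k'$ planes of $Z^*$, with $\max\{k,k'\}\geq2$. Near $\ell$, the surface $X$ is the affine cone over a curve $\Gamma$ on a smooth quadric, made of $k$ lines of one ruling and $k'$ lines of the other. As $X$ is a local complete intersection, $\Gamma$ is a complete intersection in $\P^3$. So $\Gamma$ is connected, which gives $k,k'\geq1$, and $\omega_\Gamma$ has the same degree on all lines, which gives $k-2=k'-2$.
\end{proof}

\section{The extremal sets}\label{sec:extremal}

The Penrose configuration consists of the $40$ root lines of the group $G_{32}$.

\begin{theorem}[Classification of extremal sets]\label{thm:extremal}
Up to projective equivalence there are exactly five extremal sets:
$$\begin{array}{c|cccc}
d & 3&4&5&6\\ \hline
|Z| & 12&24&40&60\\
Z & D_4&F_4&\text{Penrose}&H_4\ \text{and}\ Z_{60}
\end{array}$$
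In particular, the inequality of Theorem \ref{thm:lifting} is strict for $d\geq7$.
\end{theorem}

An extremal set is not coplanar, since otherwise it would lie on an irreducible plane curve of degree $d$. It has at most $d$ points on a line, since the curve containing its projection is irreducible.

In the next three lemmas, $Z$ is extremal of degree $d\geq4$. We put $N=2d(d-1)$ and $n=3d-3$. The proof of Theorem \ref{thm:lifting} provides $Y=V(F)$ and $X=V(F,S(F))$, and Proposition \ref{prop:planes} applies to $X$. By Lemma \ref{lem:S},
\begin{equation}\label{eq:recover}
Z=\{z:\alpha_z\subset Y\},\qquad Z^*=\{H:\beta_H\subset Y\}.
\end{equation}
If a plane $H$ contains more than $d$ points of $Z$, then $F$ vanishes on more than $d$ lines of $\beta_H$, so $H\in Z^*$. In particular no plane contains more than $n$ points of $Z$.

A \emph{$k$-line} is a line with exactly $k$ points of $Z$. It is a \emph{secant} if $k\geq2$. Let $t(z)$ be the number of secants through $z\in Z$.

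\begin{lemma}\label{lem:upper}
We have $t(z)\leq d^2-d+1=N/2+1$. If $z\in H\in Z^*$, then at most $d$ secants through $z$ lie in $H$.
\end{lemma}
\begin{proof}
A secant lies on two transversal planes in $Y$, so it is a singular point of $Y$. Conversely, at a singular point of $Y$ the surface $X$ has embedding dimension $4$ by Lemma \ref{lem:S}. Since $X$ is reduced, this happens only at the finitely many points where two planes of the same family meet.

Along $\alpha_z\cong\P^2$, the differential $dF$ is thus a section with isolated zeros of the twisted conormal bundle $\Omega^1_{\P^2}(d+1)$. This bundle has $c_2=d^2-d+1$. Along the line $\alpha_z\cap\beta_H$, the annihilator of $T\alpha_z+T\beta_H$ in $\Omega^1_Q$ is a line bundle of degree $(3+3-2)-4=0$. So there $dF$ is a nonzero section of $\calo_{\P^1}(d)$.
\end{proof}

On average, the opposite inequality $t(z)\geq N/2+1$ holds as well. This is the Miyaoka--Yau inequality of de Borbon and Panov \cite{dBP} for the arrangement dual to $Z$. We need the case of equality, so we include the short argument with a balanced metric. Arguments of this kind are due to de Borbon and Panov and, for design matrices, to Dvir, Saraf and Wigderson \cite{DSW}.

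A Hermitian product on $\C^4$ turns every line of $\P^3$ into a round $2$-sphere, on which orthogonal points are antipodal. We represent points by unit vectors and write $\pr$ for orthogonal projections.

\begin{lemma}\label{lem:tight}
We have $t(z)=d^2-d+1$ for all $z\in Z$. There is a Hermitian product for which the points of $Z$ on each secant have their centre of mass at the centre of the sphere.
\end{lemma}
\begin{proof}
We have $1<N/4$, $d<N/2$ and $n<3N/4$. So $Z$ is \emph{stable}: a subspace of $\C^4$ of dimension $0<i<4$ contains fewer than $iN/4$ of its points. By the Kempf--Ness theorem \cite{KN} there is a Hermitian product with $\sum_{z\in Z}\pr_z=\frac N4\,\mathrm{id}$. The trace of the square of this identity gives
$$\sum_{z\neq z'}|\langle z,z'\rangle|^2=\frac{N^2}4-N .$$
On a $k$-line $\ell$, the operator $\sum_{z\in Z\cap\ell}\pr_z$ has rank $2$ and trace $k$. So the ordered pairs on $\ell$ contribute at least $k(k-2)/2$ to the left-hand side. Equality holds if and only if the operator is $\frac k2\pr_\ell$, which is the condition on the centre of mass. By Lemma \ref{lem:upper},
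$$\sum_\ell\frac{k(k-2)}2=\frac12\sum_z\big(N-1-t(z)\big)\geq\frac{N^2}4-N .$$
Hence equality holds throughout.
\end{proof}

In particular, the points of a $2$-line are orthogonal, and those of a $3$-line form an equilateral triangle on a great circle.

\begin{lemma}\label{lem:reflection}
Every $z\in Z$ is the root of a unitary reflection which preserves $Z$. It has order $2$ if $d\neq5$ and order $3$ if $d=5$.
\end{lemma}
\begin{proof}
Let $t_k$ be the number of $k$-lines through $z$, for $2\leq k\leq d$. Counting secants, points, and pairs of planes through $z$, we get
$$\sum t_k=d^2-d+1,\qquad\sum(k-1)t_k=N-1,\qquad\sum k(k-1)t_k=n(n-1).$$
Thus $\sum kt_k=nd$. By Lemma \ref{lem:upper}, it follows that
\begin{equation}\label{eq:flag}
\text{if $y\in Z$ and $y\in H\in Z^*$, then exactly $d$ secants through $y$ lie in $H$.}
\end{equation}
We also get $t_2=3+\sum_{k\geq4}(k-3)t_k$ and $\sum(k-2)(k-3)t_k=3(d-2)(d-3)$. Write $t_2=3d-6+e$. Then
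\begin{equation}\label{eq:e}
\sum_{k\geq4}(k-3)t_k=3(d-3)+e,\qquad\sum_{k\geq4}(k-3)(d-k)t_k=e(d-2).
\end{equation}
So $e\geq0$, and the plane $H=z^\perp$ contains at least $t_2>d$ points of $Z$. Hence $H\in Z^*$. Then $t_2\leq n$, which means $e\leq3$.

As $z$ was arbitrary, the polarity maps $Z$ bijectively onto $Z^*$. By Proposition \ref{prop:planes}(iii) it maps $k$-lines to $k$-lines. So $H$ contains exactly $t_k$ $k$-lines.

If $e=3$, then every $y\in Z\cap H$ spans a $2$-line with $z$. The polar of this line is a $2$-line, so exactly two points of $Z\cap H$ are orthogonal to $y$, and they are orthogonal to each other. Since $H$ contains $t_2=n$ $2$-lines, we conclude:
\begin{equation}\label{eq:bases}
\begin{array}{l}
\text{if $e=3$, then $Z\cap H$ splits into $d-1$ orthogonal bases of $H$, and two of its}\\
\text{points span a $2$-line if and only if they belong to the same basis.}
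\end{array}
\end{equation}

Let $\sigma$ be the reflection of order $2$ with root $z$, and put $t'=\sum_{k\geq4}t_k$. We claim that
\begin{equation}\label{eq:crit}
2(e+t')\leq d^2-5d+12\quad\Longrightarrow\quad\sigma Z=Z .
\end{equation}
Indeed, $\sigma$ fixes $z$ and $H$, and it interchanges the two other points of each $3$-line through $z$. Under the assumption in \eqref{eq:crit}, this gives
$$|Z\cap\sigma Z|\geq1+n+2t_3=2d^2-5d+12-2(e+t')\geq d^2 .$$
If $\sigma Y\neq Y$, then $Y\cap\sigma Y$ is a surface of order $d^2$ which contains $d^2$ planes $\alpha_y$, for a non-coplanar set of points $y$. Proposition \ref{prop:planes} applies to it with $a=b=d$. The surface contains $\beta_H$, so $H$ contains exactly $2d-1$ points of $Z\cap\sigma Z$. But it contains $3d-3$ of them. So $\sigma Y=Y$, and $\sigma Z=Z$ by \eqref{eq:recover}.

\smallskip
\emph{The case $d\geq7$.} We have $t_d\leq3$. Also $t'-t_d\leq3(d-2)/(d-4)\leq5$ by \eqref{eq:e}. So $2(e+t')\leq22$, and \eqref{eq:crit} applies.

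\smallskip
\emph{The case $d=4$.} Here \eqref{eq:e} gives $e=0$ and $t'=3$, and \eqref{eq:crit} applies.

\smallskip
\emph{The case $d=6$.} Here \eqref{eq:e} gives $t_4+t_5=2e$ and $t_5+3t_6=9-e$. The condition in \eqref{eq:crit} reads $3e+t_6\leq9$, so it holds for $e\leq2$.

Let $e=3$, and give each $k$-line in $H$ with $k\geq4$ the weight $k-3$. The total weight is $12$. By \eqref{eq:flag} and \eqref{eq:bases}, the weights of the lines through any point of $Z\cap H$ add up to $4$. A $4$-line and the lines through its four points would thus have weight $1+4\cdot3>12$. So $t_4=0$, $t_5=6$ and $t_6=0$, and \eqref{eq:crit} applies again.

\smallskip
\emph{The case $d=5$.} Here \eqref{eq:e} gives $t_4=3e$ and $t_5=3-e$.

If $e\leq1$, then $\sigma Z=Z$ by \eqref{eq:crit}. A $k$-line through $z$ then meets $H$ in a point of $Z$ if and only if $k$ is even. So $12=t_2+t_4=9+4e$, which is absurd.

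If $e=2$, then $H$ contains one $5$-line $\ell$, six $4$-lines, and seven points of $Z$ off $\ell$. By \eqref{eq:flag}, every other secant in $H$ meets $\ell$ in a point of $Z$. So two of the $4$-lines meet $\ell$ in the same point, and they contain six of the seven points. Each of the other four $4$-lines must join the seventh point to one of the three points off $\ell$ on the first of these two lines. This is impossible.

Thus $e=3$ for every $z$, and all secants are $2$-lines or $4$-lines. By \eqref{eq:bases}, each of the nine $4$-lines $\ell\subset H$ contains one point $y_i$ from each of four orthogonal bases, and each point of $Z\cap H$ lies on three of these lines. Lemma \ref{lem:tight} gives $|\langle y_1,y_2\rangle|^2=|\langle y_3,y_4\rangle|^2$. Call this number $\varphi(\ell)$.

By Parseval's identity, the values of $\varphi$ on the three lines through any point add up to $1$. Hence all nine values add up to $3$. Each of the other eight lines meets $\ell$ in one point of $Z$. Summing over the four points of $\ell$, we get $4=3\varphi(\ell)+3$, so $\varphi(\ell)=1/3$. The numbering of the bases was arbitrary. So the points of every $4$-line form a regular tetrahedron, and the reflections of order $3$ with root $z$ preserve $Z$.
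\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $Z$ be extremal. If $d=3$, then $Z$ is a non-coplanar $(3,4)$-geproci set. It has no four collinear points, so it is not a grid. Every such set is projectively equivalent to $D_4$ \cite[Theorem 4.10]{POL1}.

Let $d\geq4$, and let $W$ be generated by the reflections of Lemma \ref{lem:reflection}. By stability, $Z$ is not contained in the union of two complementary proper subspaces. So $W$ is irreducible, and an element of $W$ which fixes $Z$ pointwise is scalar. All determinants are sixth roots of unity, hence $W$ is finite. Every root line of a finite reflection group is conjugate to that of a generator, so $Z$ is the set of all root lines of $W$.

By \cite{ST}, $W$ is one of the groups $G(m,p,4)$ with $m\geq2$, or one of
$$S_5,\quad G_{28}=W(F_4),\quad G_{29},\quad G_{30}=W(H_4),\quad G_{31},\quad G_{32}.$$
The latter have $10$, $24$, $40$, $60$, $60$ and $40$ root lines. For $G(m,p,4)$ a coordinate plane contains at least half of the root lines, whereas $N/2>n$. The group $G_{29}$ has no reflections of order $3$. What remains is the list in the theorem.

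Conversely, the five sets are $(d,2d-2)$-geproci by \cite{CM,POL1,PSS,WZ}. Each has at most $d$ points on a line, and each has a plane with $3d-3$ points. Consider the curve of degree $d$ in the complete intersection. A component of degree $c$ contains $c(2d-2)$ of the projected points. If $c<d$, then these points lie on an irreducible space curve of degree $c$, by Theorem \ref{thm:lifting} or trivially for $c=1$.

So if $Z$ were not extremal, it would lie on a curve of degree at most $d$, each component of which, of degree $c$ say, contains at least $c(2d-2)$ points of $Z$. A plane with $3d-3>d$ points would contain a component. This forces $c=1$ and gives $2d-2>d$ collinear points, a contradiction.
\end{proof}

\section{Half grids}\label{sec:halfgrids}

A \emph{half grid of type $[a,b]$} consists of $a$ points on each of $b$ skew lines, such that its general projection is cut out on the images of the lines by a curve of degree $a$. As in \cite{PSS}, grids are included.

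We recall three facts from \cite{POL2,Fav}; see also \cite[Section 4]{Sur} and \cite[Section 1]{POL3}. Let $b\geq3$. For any three of the lines, their transversals identify the first with the second. These maps generate a groupoid. Its automorphism group at any one of the lines is a subgroup $G\subset\mathrm{PGL}_2(\C)$, and its orbits meet each line in an orbit of $G$.
\begin{itemize}
\item A finite subset of the lines is a half grid on these lines if and only if it is a union of orbits.
\item The group $G$ is trivial if and only if the lines lie on a quadric.
\item Write $\C^4=\C^2\oplus\C^2$. If the lines are $0\oplus\C^2$ and the graphs of matrices $M_0=0$, $M_1=I$, $M_2,\ldots,M_{b-2}$, then $G$ is generated by the classes of the differences $M_i-M_j$, $i\neq j$.
\end{itemize}
An orbit with one point on each line is collinear. So a half grid which is not a grid has $b\geq4$ and contains an orbit with at least two points on each line.

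\begin{lemma}\label{lem:orbit}
Let $O$ be a finite orbit with $d\geq2$ points on each of $b\geq4$ lines. Then the general projection of $O$ lies on an irreducible curve of degree $d$, but $O$ does not. Consequently $d\geq3$ and $b\leq2d-2$, and $O$ is extremal if $b=2d-2$.
\end{lemma}
\begin{proof}
Consider the curve of degree $d$ which cuts out the projection of $O$. A proper component of it would cut out a smaller half grid on the same lines. This is impossible, as $O$ is a single orbit.

Suppose that $O$ lies on an irreducible curve of degree $d$. This curve is not planar, so $d\geq3$. The quadric through three of the lines contains $3d$ points of the curve, hence the whole curve, hence all the lines. Then $G$ is trivial and $d=1$, a contradiction. The rest follows from Theorem \ref{thm:lifting} applied to the $bd$ points of $O$.
\end{proof}

For $x\in\C$ let $\ell_x$ be the graph of $\mathrm{diag}(x,\bar x)$, and let $\ell_\infty=0\oplus\C^2$. Denote by $U_m$ the group of $m$-th roots of unity. The lines $\ell_x$ with $x\in U_m\cup\{0,\infty\}$ are those of the standard construction: $m$ rulings of a quadric and two further lines.

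\begin{theorem}[Half grids on many lines]\label{thm:halfgrids}
Let $Z$ be a half grid of type $[a,b]$ which is not a grid.
\begin{itemize}
\item[(i)] We have $b\leq2\lfloor a/2\rfloor+2$, unless $a=6$ and $b\leq10$, or $a=12$ and $b\leq21$. If $[a,b]=[6,10]$, then $Z$ is projectively equivalent to $Z_{60}$.
\item[(ii)] There is an effective absolute constant $b_0$ with the following property. If $b>b_0$, then $G$ is cyclic, of order $m$ say, and in suitable coordinates $Z$ is a union of orbits on lines $\ell_x$ with $x\in U_m\cup\{0,\infty\}$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:orbit}, $G$ has a finite orbit with at least three points, so it is finite. It has no orbit with two points, so it is neither dihedral nor the Klein four-group.

The groups $A_4$, $S_4$ and $A_5$ have orbits of sizes $\{4,6,12\}$, $\{6,8,12,24\}$ and $\{12,20,30,60\}$. Apply Lemma \ref{lem:orbit} to a smallest orbit, together with Theorem \ref{thm:extremal} for $A_5$. This gives $b\leq6$, $b\leq10$ and $b\leq21$, respectively. Since $a$ is a sum of orbit sizes, the bound in (i) holds for these groups.

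Now let $G$ be cyclic of order $m$. Then $m\leq a$. After conjugation we have $M_i=\mathrm{diag}(x_i,y_i)$ with $(x_i-x_j)/(y_i-y_j)\in U_m$. So $x_i\mapsto y_i$ extends to an isometry of the Euclidean plane which fixes $0$ and $1$. As $G$ is nontrivial, it follows that $y_i=\bar x_i$ for all $i$ and that the $x_i$ are not collinear. Thus our lines are the $\ell_x$ for $x$ in a set $S\subset\C\cup\{\infty\}$ which lies on no circle. Here and below, straight lines count as circles.

The number $\delta(x,x')=(x-x')/(\bar x-\bar x')$ records the direction of a segment. So the $b-1$ finite points of $S$ determine at most $m$ directions. By Ungar's theorem \cite{Ung}, $r$ non-collinear points in the plane determine at least $2\lfloor r/2\rfloor$ directions. Hence $b\leq2\lfloor m/2\rfloor+2$.

It follows that a half grid of type $[6,10]$ has a non-cyclic group. As such a group has no fixed points or orbits of size $2$ or $3$, the half grid is a single orbit. So it is extremal by Lemma \ref{lem:orbit}. Since $H_4$ has no six collinear points, Theorem \ref{thm:extremal} completes the proof of (i).

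For (ii) we may assume that $G$ is cyclic. A M\"obius transformation $g$ of $S$ is induced by the projectivity $(g,\bar g)$ of $\P^3$. So whichever point of $S$ we move to $\infty$, all ratios of the numbers $\delta(x,x')$ lie in $U_m$. We use Evertse's theorem \cite{Eve}: an equation $c_1\zeta_1+\dots+c_r\zeta_r=1$ with $c_i\in\C^*$ has at most $(r+1)^{3(r+1)^2}$ solutions in roots of unity for which no subsum vanishes. Below, ``bounded'' means bounded by an absolute constant.

Fix three finite points $x_1,x_2,x_3\in S$. For a further finite point $x\in S$, put $\zeta_i=\delta(x,x_i)\in U_m$. Eliminating $x$ and $\bar x$ from the equations $x-x_i=\zeta_i(\bar x-\bar x_i)$, we get
$$\det\big(1,\ \zeta_i,\ x_i-\zeta_i\bar x_i\big)_{i=1,2,3}=0 .$$
This is the form of Ceva's theorem used by Poonen and Rubinstein \cite{PR}. It is a linear relation, with fixed nonzero coefficients, between the six monomials $\zeta_i$ and $\zeta_j\zeta_k$. Split it into minimal vanishing subsums. If these are the three pairs $\{\zeta_i,\zeta_j\zeta_k\}$ with $i,j,k$ distinct, then $\zeta_3^2$ is determined. Otherwise some subsum contains two monomials whose ratio is $\zeta_i$ or $\zeta_i/\zeta_j$, and this ratio takes boundedly many values by Evertse's theorem. Each condition $\zeta_i=\mathrm{const}$ or $\zeta_i/\zeta_j=\mathrm{const}$ defines a circle. So $S$ is covered by boundedly many circles.

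Take the circle with the most points of $S$, and move a point of $S$ outside it to $\infty$. We can arrange that the circle is the unit circle and that $1\in S$. On the unit circle we have $\delta(u,u')=-uu'$. So all points $u\in S$ on it belong to $U_m$, and all $\delta(x,x')$ are roots of unity. Suppose that $S$ contains a point $c\neq0,\infty$ with $|c|\neq1$. For each such $u$, the number $\zeta=\delta(u,c)/u$ is a root of unity, and
$$u-c-\zeta+\bar c\,u\zeta=0 .$$
A proper subsum vanishes only if $u=\zeta$ and $u^2=c/\bar c$. By Evertse's theorem there are boundedly many points $u$, so $b$ is bounded. Hence $S\subset U_m\cup\{0,\infty\}$ for large $b$.
\end{proof}

\begin{remark}\label{rem:gap}
A regular $a$-gon determines $a$ directions, and for even $a$ its centre adds no new one. So the sets $S=U_a\cup\{\infty\}$ for odd $a$, and $S=U_a\cup\{0,\infty\}$ for even $a$, give cyclic groups of order $a$. Their general orbits are the standard half grids of \cite{POL1}, and they attain $b=2\lfloor a/2\rfloor+2$ for every $a\geq3$. We do not claim that the bound $21$ is sharp, and we have not tried to optimize $b_0$.

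By Lemma \ref{lem:orbit}, these orbits satisfy the assumptions of Theorem \ref{thm:lifting} with $d=a$. So for $d\geq7$ the largest number of points allowed there is at least $d(2\lfloor d/2\rfloor+2)$ and less than $2d(d-1)$. Our arguments do not close this gap. Nor do they decide the question, raised in \cite{POL1}, whether non-coplanar geproci sets other than half grids can be arbitrarily large.
\end{remark}

\begin{problem}
Can the bound in Theorem \ref{thm:lifting} be replaced by $d(d+2)$ for all sufficiently large $d$?
\end{problem}

\end{document}
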